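# A sharp bound for the commuting probability of $p$-elements in a finite group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Pr_p(G)$ be the probability that two random $p$-elements of a finite group $G$ commute, and put $f(p)=(p^2+p-1)/p^3$. Burness, Guralnick, Moretó and Navarro proved that $\Pr_p(G)\le f(p)$ unless $G$ has a normal abelian Sylow $p$-subgroup. For $p\ge5$ we prove that $\Pr_p(G)\le f(p)^n$, where $p^n$ is the order of a Sylow $p$-subgroup of $G/O_p(G)$. The bound is attained for every $p\ge 5$ and every $n$, and we determine the extremal groups with $O_p(G)=1$.

## 1. Introduction

Write $\Pr(G)$ for the proportion of pairs of elements of a finite group $G$ that commute. Gustafson [12] showed that $\Pr(G)\le5/8$ when $G$ is nonabelian. The following local invariant was introduced in [3].

**Definition.** Let $G_p$ be the set of $p$-elements of $G$, including the identity. Then
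$$\Pr\nolimits_p(G)=\frac{|\{(x,y)\in G_p\times G_p: xy=yx\}|}{|G_p|^2}.$$

Put $f(p)=(p^2+p-1)/p^3$. The main theorem of [3] states that $\Pr_p(G)\le f(p)$ unless $G$ has a normal abelian Sylow $p$-subgroup. Martínez [15] extended it to sets of primes. These results identify the largest value below $1$, but their bound does not improve as the Sylow subgroup $P$ grows. For a related statistic, the probability that elements of two given Sylow subgroups commute, bounds on $|P:O_p(G)|$ are obtained in [6]. Here we find the exact dependence of the bound for $\Pr_p(G)$ on this index.

**Theorem A.** *Let $p\ge5$ be a prime, let $G$ be a finite group and write $|G:O_p(G)|_p=p^n$. Then*
$$\Pr\nolimits_p(G)\le \Pr(O_p(G))\cdot f(p)^n .$$

Equality holds for $Q\times \mathrm{PSL}_2(p)^n$, where $Q$ is any $p$-group. Since $\Pr_p(G)=\Pr_p(O^{p'}(G))$, the next result describes all cases of equality with $O_p(G)=1$.

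**Theorem B.** *Let $p\ge5$ and suppose that $G=O^{p'}(G)$, $O_p(G)=1$ and $|G|_p=p^n$. Then $\Pr_p(G)=f(p)^n$ if and only if $G$ is a central product of $n$ groups, each of which is $\mathrm{PSL}_2(p)$, $\mathrm{SL}_2(p)$ or, when $p=2^r-1$, the Frobenius group $(C_2)^r{:}C_p$.*

**Remark 1.** A nonabelian $p$-group has commuting probability at most $f(p)$ [3, Lemma 4.2], so Theorem A contains the main theorem of [3] for $p\ge5$. Define $\gamma$ by $p^{-\gamma}=f(p)$, so that $0.9<\gamma<1$. Then $|G:O_p(G)|_p\le\Pr_p(G)^{-1/\gamma}$, and this exponent is optimal.

**Remark 2.** We do not prove Theorem A for $p=2,3$. The hypothesis $p\ge5$ is used throughout Sections 3 and 4.

**Remark 3.** Following Gheri [8], we count $p$-elements by weighted sums over one Sylow subgroup. The weights factor over a chief series. Gheri bounds such sums using geometric means, which is not sharp enough here. We use nonuniform distributions instead, and we treat the permutation actions on components by a Cauchy–Schwarz argument. The proof uses the classification of finite simple groups, but not the fixed point ratio estimates used in [3].

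## 2. Some preliminary results

From now on $p\ge5$, all groups are finite, $P\in\mathrm{Syl}_p(G)$ and $n_p(G)=|\mathrm{Syl}_p(G)|$. We keep $\gamma$ and put $\delta=p^{-2/(p-1)}$. We write $k(R)$ for the class number of $R$, and $\mathrm{GM}$ for a geometric mean. A $p$-subgroup of $S_t$ has order at most $p^{t/(p-1)}\le5^{t/4}\le(3/2)^t$.

The first lemma uses an argument of Gallagher [7].

**Lemma 2.1.** *If $R\trianglelefteq H$ and $x,y\in H$, then $xR\times yR$ contains at most $|R|k(R)$ commuting pairs. Hence $\Pr_p(G)\le\Pr(O_p(G))\Pr_p(G/O_p(G))$.*

*Proof.* The number of pairs is at most
$$\sum_{g\in xR}|C_R(g)|=\sum_{r\in R}|C_{xR}(r)|\le\sum_{r\in R}|C_R(r)|=|R|k(R).$$
Now use $|G_p|=|O_p(G)|\,|(G/O_p(G))_p|$. ∎

For a $p$-subgroup $H$, let $1/w_G(H)$ be the proportion of Sylow $p$-subgroups of $G$ containing $H$. We write $w_G(x)$ and $w_G(x,y)$ for $w_G(\langle x\rangle)$ and $w_G(\langle x,y\rangle)$, and likewise for other functions of subgroups. If $\varphi$ is invariant under conjugation, double counting gives
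$$|G_p|=\sum_{x\in P}w_G(x),\qquad \sum_{\substack{x,y\in G_p\\ xy=yx}}\varphi(x,y)=\sum_{\substack{x,y\in P\\xy=yx}}w_G(x,y)\varphi(x,y).\tag{2.1}$$

Let $X=M/L$ with $L,M\trianglelefteq G$, and put $R=(P\cap M)L/L$. For $H\le P$ set $w_X(H)=w_{X\bar H}(\bar H)$, where $\bar H=HL/L$. The group $P$ acts by conjugation on $\mathrm{Syl}_p(X)$, on the coset space $X/R$, and on the $p'$-group $J=N_X(R)/R$. Let $\mathrm{fpr}(H,\Delta)$ denote the proportion of points of $\Delta$ fixed by $H$.

**Lemma 2.2.** (i) *$w_G=\prod_Xw_X$, where $X$ runs over the factors of any normal series.*

(ii) $w_X(H)=\mathrm{fpr}(H,X/R)^{-1}=\mathrm{fpr}(H,\mathrm{Syl}_p(X))^{-1}\,|J:C_J(H)|$.

*Proof.* Let $L\trianglelefteq G$, and let $Q/L$ be a Sylow $p$-subgroup of $G/L$ containing $HL/L$. Intersection with $LH$ is an $L$-equivariant map $\mathrm{Syl}_p(Q)\to\mathrm{Syl}_p(LH)$ between transitive $L$-sets, so its fibres have equal size. Thus $w_G(H)=w_{G/L}(HL/L)\,w_{LH}(H)$, and (i) follows by induction.

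For $g\in X$, the coset $Rg$ is fixed by $H$ exactly when $g\bar Hg^{-1}\le R\bar H$. This gives the first equality in (ii). For the second, the Sylow subgroups of $X\bar H$ containing $\bar H$ correspond to the $H$-invariant Sylow subgroups of $X$, and $n_p(X\bar H)=n_p(X)|J:C_J(H)|$. ∎

A *module* for a $p$-group will always have characteristic different from $p$. The *weight* of a finite module $U$ is the function $H\mapsto|U:C_U(H)|$. Suppose $P$ acts on a $p'$-group $J$. The *constituents* of $J$ are the $P$-composition factors of a $P$-invariant Sylow subgroup of $J$, one Sylow subgroup being chosen for each prime. By coprime action, $|J:C_J(H)|$ is the product of their weights.

Let $\nu$ be a probability distribution on a finite set $\Sigma$ and let $u$ be a positive function on $\Sigma$. The *value* of $\nu$ for $u$ is
$$\exp\sum_y\nu(y)\log\frac{u(y)}{\nu(y)}.$$
By Jensen's inequality the value is at most $\sum_yu(y)$, with equality when $\nu$ is proportional to $u$. The uniform distribution has value $|\Sigma|\,\mathrm{GM}(u)$.

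Suppose $y$ is chosen in stages and $u=u_1\cdots u_k$, where $u_i$ is determined by the first $i$ stages. If every conditional distribution at stage $i$ has value at least $z_i$ for $u_i$, then the total value is at least $z_1\cdots z_k$. This is the chain rule for entropy.

Call $\nu$ *flat* if $\nu(y)\le p/(2|\Sigma|)$ for all $y$. Now let $Q$ be a normal subgroup of a $p$-group containing $x$. Recursively, a distribution on $xQ$ is *balanced* if $Q=1$, or if there is a subgroup $Q_1<Q$, normal in $\langle x\rangle Q$, such that

- the induced distribution on the cosets of $Q_1$ in $xQ$ is flat, and
- the conditional distribution on each of these cosets is balanced.

Successive balanced choices along a normal series give a balanced distribution.

The uniform case of the next lemma is a special case of known results on average fixed spaces; see [11].

**Lemma 2.3.** *Let $U$ be an $\langle x\rangle Q$-module with $C_U(Q)=0$. The mean of $\dim C_U(y)$ for $y\in xQ$ is at most $\frac1p\dim U$ under the uniform distribution, and at most $\frac12\dim U$ under any balanced distribution.*

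*Proof.* For the first claim we may assume that $U$ is faithful and irreducible over an algebraically closed field. Then $Q$ contains a central element $z$ of order $p$, which acts as a scalar. The spaces $C_U(yz^j)$, $0\le j<p$, are eigenspaces of $y$ for distinct eigenvalues, and the claim follows.

For the second claim write $U=C_U(Q_1)\oplus[U,Q_1]$. Apply the first claim and flatness to the first summand, and induction to the second. ∎

For a permutation $\pi$, let $s(\pi)$ be the number of points it moves.

**Lemma 2.4.** *If $T$ is a $p$-subgroup of $\mathrm{Sym}(\Omega)$, then $\sum_{\pi\in T}\delta^{s(\pi)}\le|T|^{1-\gamma}$.*

*Proof.* A Sylow subgroup containing $T$ acts on a forest of complete $p$-ary trees with leaf set $\Omega$. Its elements are described by a label in $\mathbb Z/p$ at each internal vertex. List these vertices with parents before children, and let $T_j$ be the subgroup of $T$ whose first $j$ labels vanish. Each index $|T_{j-1}:T_j|$ is $1$ or $p$. The labels at the $m=\log_p|T|$ vertices with index $p$ give a bijection $T\to(\mathbb Z/p)^m$.

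If $\pi$ has a nonzero label at a vertex, it moves every leaf below that vertex. A complete tree with $l$ leaves has $(l-1)/(p-1)$ internal vertices. So $s(\pi)$ is at least $p-1$ times the number of nonzero labels. The sum is therefore at most $(1+(p-1)\delta^{p-1})^m=(pf(p))^m$. ∎

## 3. Simple groups

Let $S$ be a nonabelian simple group of order divisible by $p$. Fix $A\in\mathrm{Syl}_p(\mathrm{Aut}(S))$ and put $R=A\cap S$. A distribution on a coset of $R$ in $A$ is *admissible* if it arises from successive flat choices along a series from $R$ to $1$ of normal subgroups of $A$.

**Proposition 3.1.** *There are $\Delta\in\{\mathrm{Syl}_p(S),S/R\}$ and numbers $z,c$ with the following properties, where $N=|\Delta|$ and $u(H)=\mathrm{fpr}(H,\Delta)^{-1}$.*

(i) *$|R|\sqrt N\le z\le|R|N$, and every coset $\alpha R\subseteq A$ has an admissible distribution of value at least $z$ for $u$.*

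(ii) *$c\ge(p-1)|R|N$, and for all $\alpha,\beta\in A$ the sum of $u(x,y)$ over the commuting pairs in $\alpha R\times\beta R$ is at most $c$.*

(iii) *Either $c/z^2\le|A|^{-\gamma}$, or $S$ is of Lie type in characteristic $p$, $\Delta=\mathrm{Syl}_p(S)$ and $c/z^2\le|R|^{-\gamma}$.*

*Unless $S\cong\mathrm{PSL}_2(p)$, either the sum in (ii) is less than $c$ for $\alpha=\beta=1$, or (iii) is strict.*

In most cases we use the following criterion.

$(\ast)$ *Every coset has an admissible distribution of value at least $|R|N/\Lambda$, where $\Lambda\ge1$ and $N\ge\Lambda^2|A|$.*

If $(\ast)$ holds, take $z=|R|N/\Lambda$ and $c=|R|^2N$. The final assertion then holds because $u(1,1)=1<N$. For the uniform distribution, the value is $|R|N$ divided by the geometric mean of the numbers of fixed points on $\Delta$.

**Lemma 3.2.** *Proposition 3.1 holds if $R$ is cyclic, or if $A=R$ and $R$ is a trivial intersection subgroup.*

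*Proof.* A cyclic Sylow subgroup of a simple group is a trivial intersection subgroup, by Blau [1]. Take $\Delta=\mathrm{Syl}_p(S)$ and put $b=|R|$. Then $N\ge b+1$, and $u(H)=N$ for $1\ne H\le R$.

Suppose $A=R$. The distribution proportional to $u$ is flat, so take $z=1+(b-1)N$ and $c=1+(b^2-1)N$. The ratio $c/z^2$ decreases with $N$, and hence
$$c/z^2\le(b^2+b-1)/b^3\le b^{-\gamma}.$$
Equality requires $b=p$ and $N=p+1$, in which case $S\cong\mathrm{PSL}_2(p)$ by [3, Theorem B].

Suppose $R$ is cyclic and $A\ne R$. Then $S$ is of Lie type, of untwisted rank $r$, over a field of size $q=q_0^\kappa$ prime to $p$. Moreover $A=R\langle\sigma\rangle$, where $\sigma$ is a field automorphism of order $\kappa\ge p$. The order formula gives $p\kappa\le|R|\le\kappa(q_0+1)^r$.

Let $\alpha\in\langle\sigma\rangle$ have order $k$, and let $y\in R$. Then $(\alpha y)^k$ generates $\langle y^k\rangle$. So a proportion at least $1-1/p$ of the elements $x\in\alpha R$ satisfy $\langle x\rangle\cap R\ne1$, and each of these fixes just one point of $\Delta$. The uniform distribution on these elements gives $\Lambda=p/(p-1)$.

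As $q\ge32$, every proper subgroup of $S$ has index at least $q^r$ [10, Table 4]. Also $q_0\ge4$ if $r=1$. Hence $N\ge q_0^{\kappa r}\ge2\kappa^2(q_0+1)^r\ge2|A|$, and $(\ast)$ holds. ∎

**Lemma 3.3.** *Proposition 3.1 holds if $S$ is alternating or sporadic.*

*Proof.* Here $A=R$, and we may assume that $R$ is noncyclic. Take $\Delta=\mathrm{Syl}_p(S)$, and let $\lambda(x)$ be the number of Sylow subgroups containing $x$. For these groups, Gheri, Fumagalli and Spiga [9, Theorem 1.1] prove that $\prod_{x\in R}\lambda(x)\le N^{|R|/p}$. Thus $(\ast)$ holds provided that $N^{3/5}\ge|R|$.

Let $S=A_n$, where $n=pt+n_0$, $0\le n_0<p$ and $t\ge2$. Each Sylow subgroup contains exactly one subgroup generated by $t$ disjoint $p$-cycles. The number of such subgroups is $g_1\cdots g_t$, where $(p-1)g_j$ is the product of the integers prime to $p$ in the interval $(n_0+pj-p,\,n_0+pj]$. We have $g_1\ge1$, and $g_j\ge(p+1)^{p-1}/(p-1)\ge p^{10/3}$ for $j\ge2$. So $N^{3/5}\ge p^{2t-2}\ge|R|$.

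If $S$ is sporadic, then $p\le13$ and $|N_S(R)|\le(|Z(R)|-1)|C_S(x)|$ for $1\ne x\in Z(R)$. The orders in the Atlas [5] give $N\ge|R|^{5/3}$ in every case. The closest cases are $\mathrm{HS}$ and $\mathrm J_2$ with $p=5$, where $(N,|R|)=(22176,125)$ and $(2016,25)$. ∎

**Lemma 3.4.** *Proposition 3.1 holds if $S$ is of Lie type in characteristic $p$.*

*Proof.* Take $\Delta=\mathrm{Syl}_p(S)$. Let $r$ be the twisted rank and write $|R|=p^m$. We have $A=R\langle\sigma\rangle$ for a field automorphism $\sigma$. The simple root coordinates map $R$ onto a direct sum of $r$ fields, on each of which $\sigma$ acts by an automorphism of the same order as $\sigma$.

Let $\alpha\in\langle\sigma\rangle$ have order $k$, and let $y\in R$. The coordinates of $(\alpha y)^k$ are the traces of those of $y$ to the fixed fields of $\alpha$. If all these traces are nonzero, then $(\alpha y)^k$ is regular unipotent, so $\alpha y$ has one fixed point on $\Delta$. The uniform distribution on such elements is admissible, as we see by choosing one coordinate at a time.

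So take $z=|R|N(1-1/p)^r$ and, by Lemma 2.1, $c=N|R|k(R)$. Since $N\ge|R|\ge p^r$, parts (i) and (ii) hold, and the sum in (ii) is less than $c$ for $\alpha=\beta=1$. Since $(1-1/p)^{-1}\le(pf(p))^2$, part (iii) follows from
$$\Pr(R)\le(pf(p))^{m-4r}.$$
If $R$ is nonabelian, then $m\ge r(r+1)/2\ge4r-6$ and $\Pr(R)\le f(p)\le(pf(p))^{-6}$. Otherwise $S=\mathrm{PSL}_2(p^m)$, and either $m\ge p>4$ or Lemma 3.2 applies. ∎

The next lemma completes the proof of Proposition 3.1.

**Lemma 3.5.** *Proposition 3.1 holds if $S$ is of Lie type in characteristic $\ell\ne p$ and $R$ is noncyclic.*

*Proof.* For the Tits group, $p=5$, $R$ is abelian, and the nontrivial elements of $R$ have centralizers of order $50$. So Lemma 3.2 applies.

Otherwise write $S=O^{\ell'}(\mathbf G^F)$, where $\mathbf G$ is simple of adjoint type, with dimension $D$, rank $r$ and Weyl group $W$. Let $q$ be the usual parameter, so $q^2$ is the field size for ${}^2F_4$. The other Suzuki and Ree groups do not occur. Put $d=|\mathbf G^F:S|$, $A_0=A\cap\mathbf G^F$ and $\kappa=|A:A_0|$. Thus $\kappa$ is the order of a field automorphism, and $|A:R|=\kappa d_p$. We use four standard facts (see [13, 14]).

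- (a) $|\mathbf G^F|\ge q^D/2$. Also $|\mathbf H^F|\le(1+1/q)^rq^{\dim\mathbf H}$ for connected reductive $F$-stable $\mathbf H$ of rank $r$. Both bounds follow from the order formula.
- (b) $|A_0|\le(q+1)^r|W|_p\le(q+1)^r5^{r/4}$, since $A_0$ normalizes an $F$-stable maximal torus.
- (c) If $x\in A_0$, then $|C_S(x)|\le(d_p/d)\,|C^\circ_{\mathbf G}(x)^F|$.
- (d) If $x\in A\setminus A_0$, then $|C_S(x)|\le(1+q^{-1/5})^rq^{D/5}$, by the Lang–Steinberg theorem and (a).

We verify $(\ast)$, using uniform distributions except for $\mathrm{PSU}_3(4)$. On $\Delta=S/R$, an element $x$ has $|C_S(x)|\,|x^S\cap xR|/|R|$ fixed points. So it suffices that on each coset
$$|S|\ge|A:R|\cdot\mathrm{GM}\big(|C_S(x)|\,|x^S\cap xR|\big)^2.\tag{3.1}$$

If $R$ is abelian, put $\omega=|N_S(R):C_S(R)|$, so that $|x^S\cap R|\le\omega$ for $x\in R$. If also $A=R$, we may instead take $\Delta=\mathrm{Syl}_p(S)$. Then $x$ has at most $|C_S(x):C_S(R)|$ fixed points, and it suffices that
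$$|S|\ge\omega\cdot\mathrm{GM}(|C_S(x)|)^2.\tag{3.2}$$

*Cosets outside $A_0$.* Here $\kappa\ge5$. By (a), (b) and (d), inequality (3.1) follows from
$$q^{3D/(5r)-2}\ge(2d\kappa)^{1/r}(1+q^{-1/5})^2(1+1/q)^2|W|_p^{2/r}.$$
Outside types $A_2$ and ${}^2F_4$ we have $D\ge5r$, $q\ge2^\kappa$ and $2d\le2^r$. The left side is then at least $2^\kappa$, and the right side is less than $11\sqrt\kappa$. For ${}^2F_4$ the corresponding bounds are $2^{2.9\kappa}$ and $20\sqrt\kappa$. In type $A_2$, the prime $p$ divides $q^2-1$, so $q\ge4^\kappa$ and the bounds are $4^{2\kappa/5}$ and $4\sqrt\kappa$. The inequality holds in each case.

*Cosets in $A_0$.* Let $D_0$ be an upper bound for the dimension of the fixed space of $R$ on the Lie algebra of $\mathbf G$, and put $\theta=(3D-8D_0)/5$. By Lemma 2.3, the mean of $\dim C_{\mathbf G}(x)$ on a coset is at most $D_0+(D-D_0)/5$. By (a) and (c), it therefore suffices to show that
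$$q^\theta\ge2(1+1/q)^{2r}\,\Gamma.\tag{3.3}$$
We may always take $\Gamma=\kappa|A_0|^2$. If $A_0=R$ is abelian, we may take $\Gamma=\kappa\omega^2$, or $\Gamma=\omega$ when $\kappa=1$.

For $\mathrm{PSL}^\epsilon_n(q)$, let $e$ be the order of $\epsilon q$ modulo $p$ and write $n=et+n_0$ with $0\le n_0<e$. For types $B_r$, $C_r$ and $D_r^\epsilon$, let $e$ be the order of $q^2$ modulo $p$ and write $r=et+n_0$ with $0\le n_0<e$. In type $D$ we must allow $n_0=e$, depending on $\epsilon$.

By [16], a Sylow $p$-subgroup of the general linear or isometry group is a Sylow subgroup of some $C_{p^a}\wr S_t$. Its base group acts on the natural module with pairwise distinct nontrivial weights. As $R$ is noncyclic, $t\ge2$. So $n_0\le(n-2)/3$, $(r-2)/3$ or $r/3$ in types $A$, $B/C$ or $D$ respectively. This gives the first three rows below.

| Type | $D_0$ | Lower bound for $\theta$ |
|---|---|---|
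| $A^\epsilon_{n-1}$ | $r+n_0(n_0-1)$ | $1.6,\ 4.2$ for $n=3,4$; $(19n^2-16n-35)/45$ for $n\ge5$ |
| $B_r,C_r$ | $r+2n_0^2$ | $(38r^2+19r-64)/45$ |
| $D_r^\epsilon$ | $r+2n_0(n_0-1)$ | $10.4,\ 19$ for $r=4,5$; $(38r^2-51r)/45$ for $r\ge6$ |
| $G_2,\ {}^3D_4$ | $r$ | $5.2,\ 10.4$ |
| $F_4,{}^2F_4,E_6^\epsilon,E_7,E_8$ | $r,\ r,\ r,\ 13,\ 48$ | $6.2\,r$ |

The last two rows come from the centralizers of Sylow cyclotomic tori [2; 13, §4.10]. When $R$ is noncyclic these centralizers are maximal tori, apart from one of dimension $13$ in $E_7$. For $E_8$ with the bad prime $5$, we use an element of order $5$ with centralizer $A_4A_4$.

Take $\Gamma=\kappa|A_0|^2$ and suppose $r\ge4$. By (b), inequality (3.3) follows from
$$q^{\theta/r-2}\ge(2\kappa)^{1/r}(1+1/q)^4\sqrt5 .$$
This holds if $\theta/r\ge5.8$, and also if $q\ge4$ and $\theta/r\ge3.4$. That settles the last row of the table. It also settles the classical groups with $t\ge p$, as follows.

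- In type $A$ with $e=1$ we have $q\ge4$. Since $R$ contains a $p$-cycle, we may take $D_0=r-4$. Then $\theta=(3r^2-2r+32)/5\ge3.5r$.
- In type $A$ with $e=2$ we have $q\ge4$ and $n\ge10$. With $e\ge3$ we have $n\ge15$. The table suffices in both cases.
- In the other types, either $e=1$, $q\ge4$ and $r\ge5$, or $e\ge2$ and $r\ge10$. Again the table suffices.

There remain $G_2$, ${}^3D_4$ and the classical groups with $t<p$. Here $A_0=R$ is abelian and $\omega\le|W|$. For classical groups, $\omega\le e^tt!$ in type $A$ and $\omega\le(2e)^tt!$ otherwise. In the next two displayed inequalities the left side grows faster with the rank than the right side, so only the smallest ranks need checking.

Outside type $A_2$, the table gives
$$4^\theta\ge2(25/16)^r|W|.$$
The closest cases are $B_2$, where $48>40$, and $A_3$, where $337>184$. This proves (3.3) when $q\ge4$ and $\kappa=1$. When $\kappa>1$, square this inequality and use $(q/16)^\theta\ge2^{2.8(\kappa-4)}\ge\kappa$.

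Suppose $q\le3$, so that $\kappa=1$ and $G_2$ does not occur. It suffices to check that
$$2^\theta\ge2(9/4)^r\omega.$$
In type $A$ we have $e\ge3$, $n\ge6$ and $\omega\le3^{n/3}\lfloor n/3\rfloor!$. For $n=6$ the inequality reads $5000>2077$. In the other classical types we have $e\ge2$, $r\ge4$ and $\omega\le2^r\lfloor r/2\rfloor!$, which suffices except for $D_4$. For $D_4$ and ${}^3D_4$ we have $\omega=16$ and $24$ respectively, and $2^{10.4}>1350>2(9/4)^4\cdot24$.

Finally, in type $A_2$ we have $\omega=6$, and either $q\ge8$ or $S=\mathrm{PSU}_3(4)$. If $\kappa=1$ and $q\ge8$, use $8^{1.6}>12(9/8)^4$. If $\kappa>1$, use $q\ge4^\kappa$. In $\mathrm{PSU}_3(4)$ we have $|R|=25$ and $n_5(S)=416$, and $12$ elements of $R$ lie in a unique Sylow subgroup. The uniform distribution on these elements is flat, and it gives $(\ast)$ with $\Lambda=25/12$. ∎

## 4. Chief factors

Let $X=M/L$ be a chief factor of $G$ that is not a $p$-group. We identify elements of $P$ with the automorphisms they induce on $X$.

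Suppose first that $X=S^t$ has order divisible by $p$, and use the notation of Proposition 3.1. We may assume that $P$ maps into $A\wr S_t$. Put $u(H)=\mathrm{fpr}(H,\Delta^t)^{-1}$. By Lemma 2.2, $w_X$ is the product of $u$ and some module weights.

**Lemma 4.1.** *Let $x,y\in P$, and let $s$ be the larger of the numbers of simple factors that they move. Then $xR^t$ has a balanced distribution of value at least $z^t$ for $u$. The sum of $u$ over the commuting pairs in $xR^t\times yR^t$ is at most $c^t\delta^s$, with strict inequality if $s>0$.*

*Proof.* Consider a cycle of $x$ of length $k$ on the simple factors. For $x'\in xR^t$, the power $x'^k$ induces on the first factor of this cycle an element $g$ of a fixed coset of $R$. The cycle contributes $N^{k-1}u(g)$ to $u(x')$.

Give $g$ an admissible distribution, and choose the $k$ coordinates uniformly subject to $g$. Each flat step along a normal subgroup $R_j$ of $A$ lifts to a flat step along $R_j^k$. The value is at least $(|R|N)^{k-1}z\ge z^k$. Doing this for each cycle in turn proves the first claim.

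Now consider an orbit of $\langle x,y\rangle$ of length $k$. A commuting pair on this orbit is a homomorphism from $\mathbb Z^2$ to $A\wr S_k$. It is specified by $k-1$ choices from cosets of $R$, together with the induced homomorphism to $A$ from a point stabilizer, which is again isomorphic to $\mathbb Z^2$. So the orbit contributes at most
$$(|R|N)^{k-1}c\le c^k(p-1)^{1-k}.$$
The numbers $k-1$ have sum at least $(1-1/p)s$, and $(p-1)^{1-1/p}>\delta^{-1}$. ∎

Now let $X$ be arbitrary again. Let $Y\trianglelefteq G$ cover $X$, and assume that $YM/M$ has a normal Sylow $p$-subgroup. Let $Q$ be the group induced on $X$ by $P\cap Y$. Then $Q\,\mathrm{Inn}(X)$ is normal in $G/C_G(X)$.

**Lemma 4.2.** *Suppose that $X$ is a $p'$-group and $|X:C_X(Q)|^{1-2/p}<|Q|^\gamma$. Then $X$ is abelian, and $Q$ contains a nontrivial abelian normal subgroup $B$ of $G/C_G(X)$ with the following properties. Let $X_\omega$, $\omega\in\Omega$, be the homogeneous components of $X$ under $B$.*

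(i) *Each $X_\omega$ is one-dimensional over the field $\mathbb F_v$ generated by the action of $B$.*

(ii) *The stabilizer of $\omega$ in $P$ acts linearly on $X_\omega$, and $B$ is the kernel of $Q$ on $\Omega$.*

*Proof.* Clearly $Q\ne1$. Suppose $X=S^t$ is nonabelian and put $\kappa=|\mathrm{Out}(S)|_p$, so that $|Q|\le(3\kappa/2)^t$. By normality, either $Q$ moves every simple factor, or it normalizes each one and acts nontrivially on it.

In the first case $|X:C_X(Q)|\ge|S|^{4t/5}$. In the second case $\kappa>1$ and $C_X(Q)$ is a product of $t$ proper subgroups. If $\kappa>1$, then $S$ is of Lie type over a field of size at least $2^\kappa$, and its proper subgroups have index at least $2^\kappa$. In all cases $|X:C_X(Q)|^{3/5}\ge(3\kappa/2)^t$, a contradiction.

So $X$ is an elementary abelian $\ell$-group and $C_X(Q)=0$. Let $B\le Q$ be maximal among abelian normal subgroups of $G/C_G(X)$, and put $t=|\Omega|$. On each $X_\omega$, the group $B$ induces a cyclic group of order $b>1$, which generates a field $\mathbb F_v$. Let $d$ be the dimension of $X_\omega$ over this field, and let $\kappa$ be the $p$-part of $[\mathbb F_v:\mathbb F_\ell]$. Then $v=v_0^\kappa$, where $v_0$ is the least power of $\ell$ greater than $1$ that is congruent to $1$ modulo $p$. Note that $v_0\ge8$ and $b<\kappa v_0$.

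Put $Q_0=C_Q(B)$, so $|Q:Q_0|\le(3\kappa/2)^t$. Maximality gives $Z(Q_0)=B$. Also $Q_0$ has class at most $2$, since otherwise the penultimate nontrivial term of its lower central series would be abelian, normal and noncentral.

The image of $Q_0$ on $X_\omega$ therefore has scalar commutators. Its centre has index $e^2$, where $e$ is a power of $p$ dividing $d$. Consequently $|Q_0:B|\le e^{2t}$, and
$$|Q|\le\big(\tfrac32v_0(\kappa e)^2\big)^t,\qquad|X|=v_0^{\kappa dt}.$$
If $\kappa d\ge2$, then $v_0^{3\kappa d/5-1}\ge\frac32(\kappa e)^2$, because either $\kappa e=1$ or $\kappa d\ge\kappa e\ge5$. This contradicts the hypothesis. So $\kappa=d=1$, and the result follows. ∎

**Proposition 4.3.** *There are a transitive or empty $G$-set $\Omega$, on which $M$ and $C_G(X)$ act trivially, and a function $u_X$, depending only on the action on $X$, with the following properties. The quotient $w_X/u_X$ is a product of weights of $P$-modules.*

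*Let $B$ be the kernel of $Q$ on $\Omega$, and put $t=|\Omega|$. Let $z_s$ be the largest number such that $xB$ has a balanced distribution of value at least $z_s$ for $u_X$, whenever $x\in P$ and $s(x)\le s$. Then for $x,y\in P$ and $s=\max(s(x),s(y))$,*
$$\sum_{\substack{x'\in xB,\ y'\in yB\\ x'y'=y'x'}}u_X(x',y')\le|B|^{-\gamma}\delta^sz_sz_t.\tag{4.1}$$

*The inequality is strict if $s>0$. If $B\ne1$, $t\le1$ and $x=y=1$, it is strict unless $|B|=p$ and $X$ is $\mathrm{PSL}_2(p)$ or has order $p+1$.*

*Proof.* **Case 1: $p$ divides $|X|$.** Let $\Omega$ be the set of simple factors, so that $R^t\le B\le A^t$, and put $u_X=u$. Choose a coset of $R^t$ in $xB$ uniformly and then apply Lemma 4.1. This gives $z_t\ge|B:R^t|z^t$. The sum in (4.1) is at most $|B:R^t|^2c^t\delta^s$. So Proposition 3.1(iii) gives (4.1), unless $S$ has characteristic $p$ and $B\ne R^t$.

In this remaining case $\Delta=\mathrm{Syl}_p(S)$. By normality, $B$ induces a nontrivial field automorphism on every factor, modulo inner automorphisms. Put $\kappa=|A:R|$ and $J=(N_S(R)/R)^t$, and let $q\ge5^\kappa$ be the field size. Considering a root torus in each factor gives
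$$W_0:=|J:C_J(B)|\ge(q^{4/5}/2)^t\ge\kappa^{5t/3}.$$

Multiply $u_X$ by the weights of the constituents of $J$ on which $B$ acts nontrivially. The subgroup $R^t$ acts trivially on these constituents. By Lemma 2.3, our lower bound for $z_t$ is multiplied by $W_0^{1-1/p}$, while our bound for the sum is multiplied by $W_0$. Since $W_0^{1-2/p}\ge|B:R^t|$, inequality (4.1) follows.

The strictness assertions follow from Proposition 3.1 and Lemma 4.1.

**Case 2: $X$ is a $p'$-group and $W_0:=|X:C_X(Q)|$ satisfies $W_0^{1-2/p}\ge|Q|^\gamma$.** Take $\Omega=\varnothing$, so $B=Q$. Let $u_X$ be the product of the weights of the constituents on which $Q$ acts nontrivially. The uniform distribution gives $z_0\ge|Q|W_0^{1-1/p}$. The sum is at most $|Q|^2W_0$, with strict inequality if $Q\ne1$ and $x=y=1$.

**Case 3: Lemma 4.2 applies.** Take $\Omega$, $B$, $b$ and $v$ from that lemma, and put $u_X=w_X$. Write $|B|=b^{t(1-\eta)}$ with $0\le\eta<1$. Either $v=b+1=p+1$ or $v\ge2b+1$, because $p^a+1$ is not a power of $2$ for $a\ge2$.

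*Lower bounds for $z_s$.* Let $C$ be a cycle of $x$ on $\Omega$. For $x'\in xB$, the element $x'^{|C|}$ acts on a fixed component in $C$ as a scalar $\theta_C(x')$, and
$$w_X(x')=v^{\,t-|\{C\,:\,\theta_C(x')=1\}|}.$$
We have $\theta_C(xa)=\theta_C(x)\psi_C(a)$ for a homomorphism $\psi_C$ on $B$. Its image has order $b_C$ dividing $b$, and $b_C=b$ if $|C|=1$. The uniform distribution has value at least $|B|v^{t-\lambda}$, where $\lambda=\sum_C1/b_C$. Hence
$$z_s\ge\hat z_s:=|B|\,v^{\,t-(t-s)/b-s/p}.\tag{4.2}$$

Since $|B|\le\prod_Cb^{|C|-1}b_C$, we have $\sum_C(1-\log_bb_C)\le t\eta$. Also $1/b_C\le1/b+1-\log_bb_C$. Thus $\lambda\le t/b+t\eta$. Combining this with (4.2) gives
$$z_t\ge|B|\,v^{\,t(1-1/b-\eta')},\qquad\text{where }\eta'=\min(\eta,1/p).\tag{4.3}$$

*An upper bound for the sum.* Assume $s=s(x)$. For $\Sigma\subseteq\Omega$, let $B_\Sigma$ be the group induced by $B$ on the components in $\Sigma$. The $G$-translates of $\Sigma$ cover $\Omega$ uniformly, so Shearer's inequality [4] gives $|B_\Sigma|\ge|B|^{|\Sigma|/t}$.

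Take $\Sigma$ to be the support of $x$, and let $\Theta$ be the union of the supports of $x$ and $y$. Then $|C_{B_\Sigma}(x)|\le b^{s/p}$. So the proportion of pairs in $xB\times yB$ that commute on $\Theta$ is at most
$$|B_\Theta:C_{B_\Theta}(x)|^{-1}\le|B_\Sigma:C_{B_\Sigma}(x)|^{-1}\le b^{-s(1-\eta-1/p)}.$$

Put $\mu=1-(1-1/v)/p^2$ if $b=p$, and $\mu=1$ otherwise. If $b=p$, the kernel of $B\to B_\Theta$ has rank at least $t(1-\eta)-2s$. It acts independently on that many components outside $\Theta$. Once the pair is fixed on $\Theta$, each of these components lowers the bound $v^t$ for the average weight by a factor of at most $\mu$. So in all cases (4.1) follows from $E_s\le z_sz_t$, where
$$E_s=|B|^{2+\gamma}\,v^t\,b^{-s(1-\eta-1/p)}\,\mu^{t(1-\eta)-2s}\,\delta^{-s}.$$

The logarithms of $E_s$ and $\hat z_s$ are affine in $s$. It is therefore enough to prove $E_s\le\hat z_sz_t$ for $s=0$, and the strict inequality for $s=t$. We have
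$$E_t\le|B|^2v^{2t(1-1/p)}\rho^{-t},\qquad\text{where }\rho=v^{1-2/p}b^{-1/p}\mu^2\delta.\tag{4.4}$$
If $p=5$, then $v\ge\max(11,2b)$, so $\rho>1.2$. If $p\ge7$, then $v\ge8$ and $v>b$, so $\rho>1.6$. By (4.2), this settles $s=t$.

*The case $s=0$ with $v\ne p+1$.* If $b=p$, it suffices that $p^\gamma\mu<v^{1-2/p}$. For $p=5$ we have $p^\gamma\mu<4.16<11^{3/5}$. For $p=7$ we have $p^\gamma<6.3<15^{5/7}$. For $p\ge11$ we have $p<(2p)^{1-2/p}$.

If $b>p$, then by (4.3) it suffices that $v^{1-2/b-\eta'}>b^{\gamma(1-\eta)}$. This holds because
$$1-\frac2b-\eta'\ge(1-\eta)\Big(1-\frac5{2b}\Big)\quad\text{and}\quad(2b)^{1-5/(2b)}>b\ \text{ for }b\ge25.$$

*The case $v=p+1$.* Here $b=p\ge7$, and we need a nonuniform distribution. Choose a maximal linearly independent family among the $\psi_C$, of size $n_1$. Choose the corresponding scalars $\theta_C$ independently, giving probability $1/p^2$ to the value $1$ and probability $\sigma=(p+1)/p^2$ to each other value. Make the remaining choice uniformly. This distribution is balanced.

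Let $n_2$ be the number of remaining nontrivial $\psi_C$, and let $n_3$ be the number of trivial ones. For each of the former, $\theta_C=1$ has probability at most $\sigma$. Writing $\tau=p/v$, the value is at least $|B|v^t\tau^{n_1}v^{-\sigma n_2-n_3}$. Moreover,
$$n_1+n_2+pn_3\le t,\qquad n_2+n_3\le\eta t,\qquad n_3\le s(x)/p.$$

Put $\varphi=\tau v^\sigma$ and $\chi=\tau^pv$. Then the value is at least $|B|p^t\varphi^{-n_2}\chi^{-n_3}$. Since $1/3<\tau^{p-1}<1/2$ and $1/\tau\le v^\sigma<3/2$, we have
$$1\le\varphi<3/2,\qquad\varphi\le\chi,\qquad\varphi\chi\le p^2/v.$$
Thus $z_t\ge|B|p^t\chi^{-\eta t}$, and we may replace $\hat z_s$ by $|B|p^t\varphi^{-\eta t}\chi^{-s/p}$.

For $s=0$, the identity $p^\gamma\mu v=p^2$ gives
$$E_0=|B|^2p^{2t}(v/p^2)^{\eta t}\le\hat z_0z_t.$$
For $s=t$, we have $\hat z_t\ge|B|v^{t(1-1/p)}(2/3)^t$, while $z_t\ge|B|v^{t(1-1/p)}$ by (4.2). Now (4.4) and $\rho>1.6$ give $E_t<\hat z_tz_t$. ∎

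## 5. Proof of Theorem A

We need one further lower bound.

**Lemma 5.1.** *Let $T\in\mathrm{Syl}_p(H)$. Let $e$ be the product of the weights of some nontrivial irreducible $T$-modules, and let $W$ be the product of their orders. Then*
$$\sum_{x\in T}w_H(x)e(x)\ge|T|\,(n_p(H)W)^{1/2}.$$

*Proof.* Choose $x\in T$ in stages down a chief series of $H$. Use the uniform distribution on factors that are $p$-groups, and use Lemma 4.1 on nonabelian factors $S^t$ of order divisible by $p$. The latter contribute at least $z^t\ge|R|^tN^{t/2}$ to the value.

The resulting distribution is balanced. The remaining nontrivial factors of $w_He$ are weights of irreducible modules $U$, and each contributes at least $|U|^{1/2}$ by Lemma 2.3. Finally, $n_p(H)W=w_H(T)e(T)\le\prod N^t\prod|U|$. ∎

*Proof of Theorem A.* By Lemma 2.1 we may assume that $O_p(G)=1$. We must show that $\Pr_p(G)\le|P|^{-\gamma}$.

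Fix a chief series. Let $X_i=M_i/L_i$, $1\le i\le k$, be its factors that are not $p$-groups, listed from the top. Put $C_0=G$ and $C_i=\bigcap_{j\le i}C_G(X_j)$. A normal subgroup centralizing all such factors has a normal $\ell$-complement for every prime $\ell\ne p$, and hence has a normal Sylow $p$-subgroup. So $P\cap C_k=1$, and $C_{i-1}/M_i$ has a normal Sylow $p$-subgroup.

We define $G$-sets $\Omega_k,\dots,\Omega_1$ in this order. Let $Y_i$ be the kernel of $C_{i-1}$ on $\Omega_{i+1}\cup\dots\cup\Omega_k$. If $Y_i$ covers $X_i$, apply Proposition 4.3 to obtain $\Omega_i$, $t_i$, $u_i$, $B_i$ and $z_{i,s}$. Otherwise $Y_i$ centralizes $X_i$, and we put $\Omega_i=\varnothing$, $t_i=0$, $u_i=1$, $B_i=1$ and $z_{i,0}=1$.

Let $C$ be the kernel of $G$ on the disjoint union $\Omega$ of the $\Omega_i$. Put
$$\bar G=G/C,\qquad K=P\cap C,\qquad T=P/K\in\mathrm{Syl}_p(\bar G).$$
Since $C_{i-1}$ acts trivially on $\Omega_j$ for $j<i$, the subgroup $C\cap C_{i-1}$ is the kernel of $Y_i$ on $\Omega_i$. It follows that $C$ covers $X_i$ if and only if $Y_i$ does. It also follows that the subgroups $K_i=K\cap C_i$ form a series from $K$ to $1$ with $K_{i-1}/K_i\cong B_i$.

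By Lemma 2.2, $w_G=w_{\bar G}w_C$ and $w_C=e_1e_2\prod_iu_i$. Here $e_1$ and $e_2$ are products of weights of nontrivial irreducible $P$-modules. The group $K$ acts trivially on the modules in $e_1$, and without nonzero fixed points on those in $e_2$. Let $W_j$ be the product of the orders of the modules in $e_j$.

For cosets $\pi,\sigma\in T$, put
$$Z(\pi)=\sum_{x\in\pi}w_C(x),\qquad c(\pi,\sigma)=\sum_{\substack{x\in\pi,\ y\in\sigma\\xy=yx}}w_C(x,y).$$
Double counting in $CP$ shows that $Z(\pi)$ is the number of $p$-elements in the corresponding coset of $C$. So $Z$ extends to a class function on $\bar G_p$ with sum $|G_p|$.

Let $s_i(\pi)$ be the number of points that $\pi$ moves in $\Omega_i$, and put $s(\pi)=\sum_is_i(\pi)$. Choose $x\in\pi$ successively modulo $K_1,K_2,\dots$, using the balanced distributions of Proposition 4.3. Lemma 2.3 gives
$$Z(\pi)\ge W_2^{1/2}\,e_1(\pi)\prod_iz_{i,s_i(\pi)}.\tag{5.1}$$
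Put $\zeta=(W_1W_2)^{1/2}\prod_iz_{i,t_i}$. Since $z_{i,s}$ is nonincreasing in $s$, Lemma 5.1 and (5.1) yield
$$|G_p|=\sum_{\pi\in T}w_{\bar G}(\pi)Z(\pi)\ge\zeta\,|T|\,n_p(\bar G)^{1/2}.\tag{5.2}$$

Next sum over commuting pairs successively modulo $K_1,K_2,\dots$, applying (4.1) at each stage. With $m_i=\max(s_i(\pi),s_i(\sigma))$, we get
$$c(\pi,\sigma)\le|K|^{-\gamma}\,W_2\,e_1(\pi,\sigma)\prod_i\delta^{m_i}z_{i,m_i}z_{i,t_i}.$$
The quantity $e_1(\pi,\sigma)$ is at most $W_1$ and at most $e_1(\pi)e_1(\sigma)$, so it is at most their geometric mean. Together with (5.1), this gives
$$c(\pi,\sigma)\le|K|^{-\gamma}\,\zeta\,\delta^{(s(\pi)+s(\sigma))/2}\,\big(Z(\pi)Z(\sigma)\big)^{1/2}.\tag{5.3}$$

By (2.1), the number of commuting pairs in $G_p$ is $\sum w_{\bar G}(\pi,\sigma)c(\pi,\sigma)$, where the sum is over commuting pairs in $T$. By (5.3) and the Cauchy–Schwarz inequality, this number is at most
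$$|K|^{-\gamma}\zeta\Big(\sum w_{\bar G}(\pi,\sigma)\,\delta^{s(\pi)+s(\sigma)}\Big)^{1/2}\Big(\sum w_{\bar G}(\pi,\sigma)\,Z(\pi)Z(\sigma)\Big)^{1/2}.$$

Since $T$ acts faithfully on $\Omega$, Lemma 2.4 bounds the first sum by $n_p(\bar G)|T|^{2(1-\gamma)}$. By (2.1), the second sum equals the sum of $Z(\pi)Z(\sigma)$ over the commuting pairs in $\bar G_p$, which is at most $|G_p|^2$. Using (5.2), the number of commuting pairs is at most
$$|K|^{-\gamma}|T|^{-\gamma}\cdot\zeta\,|T|\,n_p(\bar G)^{1/2}\cdot|G_p|\le|P|^{-\gamma}|G_p|^2.$$
This completes the proof. ∎

## 6. Proof of Theorem B

Each of the listed groups has $\Pr_p=f(p)$ and has centre of order at most $2$. The invariant $\Pr_p$ is multiplicative on direct products, and it is unchanged on factoring out a central $p'$-subgroup [3, Section 2]. So the stated central products attain the bound.

Conversely, assume that equality holds, and keep the notation of Section 5. If $1\ne\pi\in T$, then (5.3) is strict for $(\pi,1)$, by Proposition 4.3. Hence $T=1$. As $G=O^{p'}(G)$, we have $C=G$, and so $t_i\le1$ for all $i$.

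The pair $(1,1)$ has $e_2(1,1)=1$, so equality forces $W_2=1$. It also forces equality in (4.1) for $x=y=1$, for every $i$. By Proposition 4.3, there are exactly $n$ indices with $B_i\ne1$, and each corresponding factor is $\mathrm{PSL}_2(p)$ or has order $p+1$. Call these factors $V_1,\dots,V_n$. All other $X_i$ are $p'$-groups centralized by $P$.

The group $P$ acts faithfully on $\prod_jV_j$, and $|\mathrm{Aut}(V_j)|_p=p$. Hence $P=\langle x_1\rangle\times\dots\times\langle x_n\rangle$, where $x_i$ has order $p$ and centralizes $V_j$ for $j\ne i$.

Let $G_i$ be the normal closure of $x_i$. It centralizes $V_j$ for $j\ne i$, so $\langle x_i\rangle\in\mathrm{Syl}_p(G_i)$. Lemma 2.2 gives $n_p(G_i)=w_G(x_i)=p+1$. Therefore $\Pr_p(G_i)=f(p)$, and $G_i$ is one of the listed groups by [3, Lemma 5.1].

The group $G_i$ has a unique noncentral chief factor. It is a chief factor of $G$ on which $x_i$ acts nontrivially, so it is $G$-isomorphic to $V_i$. For $j\ne i$, the element $x_j$ centralizes both this factor and $x_i$, and hence it centralizes $G_i$. Thus $[G_i,G_j]=1$. Finally, $G=G_1\cdots G_n$ because $G$ is the normal closure of $P$. ∎

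We close with the question left open by Remark 2: does Theorem A hold for $p=2$ and $p=3$? If so, it is sharp there too, as the groups $(S_3)^n$ and $(A_4)^n$ show.

## References

1. H. I. Blau, *On trivial intersection of cyclic Sylow subgroups*, Proc. Amer. Math. Soc. 94 (1985), 572–576.
2. M. Broué, G. Malle and J. Michel, *Generic blocks of finite reductive groups*, Astérisque 212 (1993).
3. T. C. Burness, R. M. Guralnick, A. Moretó and G. Navarro, *On the commuting probability of $p$-elements in a finite group*, Algebra Number Theory 17 (2023); arXiv:2112.08681.
4. F. R. K. Chung, R. L. Graham, P. Frankl and J. B. Shearer, *Some intersection theorems for ordered sets and graphs*, J. Combin. Theory Ser. A 43 (1986).
5. J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, *Atlas of Finite Groups*, Oxford, 1985.
6. E. Detomi, R. M. Guralnick, M. Morigi and P. Shumyatsky, *Commuting probability for conjugate subgroups of a finite group*, arXiv:2505.10521.
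7. P. X. Gallagher, *The number of conjugacy classes in a finite group*, Math. Z. 118 (1970).
8. P. Gheri, *On the number of $p$-elements in a finite group*, arXiv:2007.00967.
9. P. Gheri, F. Fumagalli and P. Spiga, *Sylow incidences and a counterexample to Gheri's conjecture*, arXiv:2612.24175.
10. S. Guest, J. Morris, C. E. Praeger and P. Spiga, *On the maximum orders of elements of finite almost simple groups and primitive permutation groups*, Trans. Amer. Math. Soc. 367 (2015).
11. R. M. Guralnick and A. Maróti, *Average dimension of fixed point spaces with applications*, Adv. Math. 226 (2011).
12. W. H. Gustafson, *What is the probability that two group elements commute?*, Amer. Math. Monthly 80 (1973).
13. D. Gorenstein, R. Lyons and R. Solomon, *The Classification of the Finite Simple Groups, Number 3*, Amer. Math. Soc., 1998.
14. G. Malle and D. Testerman, *Linear Algebraic Groups and Finite Groups of Lie Type*, Cambridge, 2011.
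15. J. Martínez, *On the commuting probability of $\pi$-elements in finite groups*, arXiv:2307.09868.
16. A. J. Weir, *Sylow $p$-subgroups of the classical groups over finite fields with characteristic prime to $p$*, Proc. Amer. Math. Soc. 6 (1955).
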